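\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\BA}{\mathbf A}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gs}{\mathfrak s}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues in gaps on trees]
{Eigenvalues in gaps on homogeneous metric trees:
a short proof of the non-Weyl asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radial potential $\pm gq$ with power-like decay creates eigenvalues
in the spectral gaps of the Laplacian on a homogeneous metric tree.
Sobolev and Solomyak proved that, outside the Weyl regime, their
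counting function with the multiplicities of the radial components
discarded has a large coupling asymptotics given by an integral of the
density of states. We give a short self-contained proof of this theorem
under the original assumptions, the ends of the gaps included. It uses
one partition of the half-line, common to all the components and all
values of $g$, and needs neither Weyl-type estimates nor asymptotics
for the individual components.
\end{abstract}

\maketitle

\section{Introduction}

When a decaying potential of fixed sign is switched on, eigenvalues
travel across the spectral gaps of a periodic operator, and one asks
how many of them pass a given point. This question has been studied for
abstract operators \cite{Bir}, for the Hill operator \cite{DH},
\cite{Sob}, and in higher dimensions \cite{ADH}. A.~V.~Sobolev and
M.~Solomyak \cite{SS} considered it for the Schr\"odinger operator
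$\BA_V$ with a radial potential on a homogeneous rooted metric tree.
This operator splits into copies of half-line operators $A_{V_k}$ with
the potentials $V_k(t)=V(t+k)$, $k\ge0$. Let $M(\lambda;A_{V_k})$ count
the eigenvalues of the $k$-th component that have passed $\lambda$, and
put
\begin{equation}\label{sum:eq}
\widetilde M(\lambda;\BA_V)=\sum_{k\ge0}M(\lambda;A_{V_k}).
\end{equation}
The main theorem of \cite{SS} (Theorem 5.5 there, Theorem
\ref{main:thm} below) deals with $V=\pm gq$, where
$q(t)\sim t^{-2\gamma}$ and $g\to\infty$. It expresses the limit of
$\alpha^{-2}\widetilde M$, $\alpha=g^{1/(2\gamma)}$, through the density
of states. Our aim is a simpler proof of this result.

In \cite{SS} the sum \eqref{sum:eq} is divided into three ranges of
$k$. In the middle range the authors find an asymptotics of each term
jointly in $g$ and $k$, and then sum the asymptotic coefficients
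(Lemmas 7.1--7.3 there). The two outer ranges require estimates of the
Weyl order (Theorem 4.2 and Lemmas 5.2, 6.1, 6.2). These rest on the
Floquet expansion, on eigenvalue bounds of Birman and Solomyak, and on
arguments from \cite{Sob}.

We avoid all of this by summing over $k$ before taking any limit. Cut
the half-line at the points $1,2^p,3^p,\dots,m^p=L$, where $L$ is so
large that the terms with $k\ge L$ vanish. Every cut changes each of the
other $L$ terms by at most one. On every piece the density of states
bounds the counting function from both sides, again with an error of at
most one, however strong the potential is. Thus $\widetilde M$ lies
between two explicit integrals, up to an error $2mL$. The point is that
this error need only be $o(\alpha^2)$, so that $L$ may be taken far
beyond the natural scale $\alpha$. There the tail of \eqref{sum:eq} is
exactly zero, even at the end of a gap. The theorem then follows by
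dominated convergence.

The tools themselves are old. The Birman--Schwinger principle,
decoupling and comparison with step potentials are used in \cite{Sob}
and \cite{SS}; see \cite{Sch} for a related argument for Dirac systems.
The passage to a difference equation is the usual one for equilateral
graphs \cite{Bel}, \cite{Cat}. Lemma \ref{zero:lem}(ii) is a criterion
of Bargmann's type \cite{Bar}; a version of it is obtained by a
Hilbert--Schmidt estimate within the proof of Theorem 4.2 in \cite{SS}.
What we add is the summation argument just described, which makes these
tools sufficient. No estimate from the cited papers is assumed.

Sect.~\ref{free:sect} describes the unperturbed operator, and
Sect.~\ref{result:sect} contains the precise statement. Two lemmas on
individual counting functions are proved in Sect.~\ref{ind:sect}, and
the theorem in Sect.~\ref{proof:sect}.

\section{The unperturbed operator and its spectrum}\label{free:sect}

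\subsection{Operators on intervals}
Fix an integer $b\ge2$, the branching number of the tree. Throughout,
$\Delta\subset\R_+$ is an open interval, bounded or not, whose finite
ends are \textsl{integers}. Let $A_\Delta y=-y''$ in $L^2(\Delta)$. The
domain consists of the functions which belong to $H^2$ on the intervals
$(j,j+1)\subset\Delta$, with square summable norms, vanish at the finite
ends of $\Delta$, and satisfy
\begin{equation}\label{match:eq}
y(j+)=b^{1/2}y(j-),\qquad y'(j+)=b^{-1/2}y'(j-)
\end{equation}
at the integers $j\in\Delta$. This is the self-adjoint operator with the
quadratic form $\int_\Delta|y'|^2dt$. Its spectrum is discrete if
$\Delta$ is bounded. For a bounded real $V$ we write $A_V=A_{\R_+}+V$.

The operator $\BA_V$ on the tree is unitarily equivalent to the
orthogonal sum of $A_V$ and of $b^{k-1}(b-1)$ copies of each $A_{V_k}$,
$k\ge1$; see \cite{NS}, \cite{Car}. This explains the definition
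\eqref{sum:eq}, but plays no part in the proof.

\subsection{Density of states}
Put $R=(b^{1/2}+b^{-1/2})/2>1$ and $\theta=\arccos(1/R)$. The set of
those $E>0$ for which $R|\cos\sqrt E|\le1$ consists of the bands
\[
\gb_l=\bigl[(\pi(l-1)+\theta)^2,(\pi l-\theta)^2\bigr],\qquad l\ge1.
\]
The gaps are $\gl_0=(-\infty,\theta^2)$ and
$\gl_l=\bigl((\pi l-\theta)^2,(\pi l+\theta)^2\bigr)$, $l\ge1$. Let
$\Sigma$ be the union of the bands and of the points
$\lambda_l=(\pi l)^2$, $l\ge1$. The density of states of $A_0$ is the
continuous non-decreasing function $\rho$ on $\R$ determined by
\begin{equation}\label{rho:eq}
\rho(E)=l\ \ \text{on }\gl_l,\qquad
\cos\pi\rho(E)=R\cos\sqrt E\ \ \text{on the bands}.
\end{equation}
We take this as the definition. It agrees with \cite[Sect.~3.3]{SS}, and
Lemma \ref{free:lem} justifies the name. Clearly,
\begin{equation}\label{growth:eq}
\bigl|\rho(E)-\pi^{-1}\sqrt{\max(E,0)}\bigr|\le1.
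\end{equation}

\subsection{A difference equation}
Let $(A_\Delta-\mu^2)y=f$, where $\mu>0$ and $\sin\mu\ne0$. Put
$u_j=y(j+)$ at the integers $j\in\Delta$, and $u_j=0$ at the finite ends
of $\Delta$. By the first condition in \eqref{match:eq},
\begin{equation}\label{edge:eq}
y(j+t)=\frac{u_j\sin\mu(1-t)+b^{-1/2}u_{j+1}\sin\mu t}{\sin\mu}
+h_j(t),\qquad 0<t<1,
\end{equation}
where $-h_j''-\mu^2h_j=f(j+\,\cdot\,)$ and $h_j(0)=h_j(1)=0$. The second
condition becomes
\begin{equation}\label{diff:eq}
u_{j+1}+u_{j-1}-2R u_j\cos\mu=r_j,\qquad
r_j=\frac{\sin\mu}{\mu}\bigl(h_{j-1}'(1)-b^{1/2}h_j'(0)\bigr).
\end{equation}

\begin{lem}\label{free:lem}
The spectrum of every $A_\Delta$ is contained in $\Sigma$. If
$|\Delta|=n<\infty$, then it consists of simple eigenvalues
$E_1<E_2<\dots$, and
\begin{equation}\label{exact:eq}
\rho(E_j)=j/n,\qquad j\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $|\Delta|=n$. The eigenvalues are positive. They are simple, since
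an eigenfunction is determined by its derivative at the left end. Each
$\lambda_l$ is an eigenvalue, with the eigenfunction
$b^{-\lfloor t\rfloor/2}\sin\pi lt$, and $\rho(\lambda_l)=l$. If
$\sin\mu\ne0$, then \eqref{edge:eq} and \eqref{diff:eq} with $f=0$ show
that $\mu^2$ is an eigenvalue if and only if $2R\cos\mu$ is an
eigenvalue of the map $(u_j)\mapsto(u_{j+1}+u_{j-1})$ with zero end
values. This means that $R\cos\mu=\cos(\pi i/n)$ with an integer $i$,
$0<i<n$. By \eqref{rho:eq}, these are exactly the points where $\rho$
takes the non-integer values $j/n$, and each such value is taken once.
This proves the lemma for bounded $\Delta$.

An unbounded $\Delta$ may be shifted to $\R_+$. Let $\chi$ be a smooth
function equal to $1$ for $t<1/3$ and to $0$ for $t>2/3$. If
$y\in\dom A_0$, then the functions $\chi(t-n)y(t)$ belong to
$\dom A_{(0,n+1)}$ and tend to $y$ in the graph norm. Hence the
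inequality $\|(A_\Delta-\lambda)y\|\ge\dist(\lambda,\Sigma)\|y\|$ passes
from bounded intervals to $\R_+$.
\end{proof}

\section{Eigenvalues in the gaps. Power-like potentials}
\label{result:sect}

\subsection{Counting functions}
Let $V=\gs w$, where $\gs=\pm1$. Here and below $w\ge0$ is a bounded
measurable function tending to zero at infinity. For
$\lambda\notin\Sigma$ define
\[
M(\lambda;V,\Delta)=\sum_{0<\tau<1}\dim\ker(A_\Delta+\tau V-\lambda),
\qquad M(\lambda;A_V)=M(\lambda;V,\R_+).
\]
By translation, $M(\lambda;A_{V_k})=M(\lambda;V,(k,\infty))$. The
self-adjoint operator
\[
T=\gs\,w^{1/2}(\lambda-A_\Delta)^{-1}w^{1/2}
\]
is compact by Rellich's theorem, and $y\mapsto w^{1/2}y$ maps
$\ker(A_\Delta+\tau V-\lambda)$ bijectively onto $\ker(1-\tau T)$. This
gives the Birman--Schwinger principle:
\begin{equation}\label{bs:eq}
M(\lambda;V,\Delta)=\#\{\text{eigenvalues of $T$ in }(1,\infty)\}<\infty,
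\end{equation}
multiplicities included. Since $T$ is monotone in $\lambda$ on each
interval disjoint from $\Sigma$, so is $M$. At an end of a gap
$M(\lambda;A_V)$ is defined as the limit from inside the gap. In all
cases $\widetilde M$ is given by \eqref{sum:eq}.

\subsection{The result}
Let $q\ge0$ be a bounded measurable function such that
\begin{equation}\label{q:eq}
q(t)=(1+t)^{-2\gamma}\bigl(1+o(1)\bigr),\qquad t\to\infty.
\end{equation}
Fix a gap $\gl_l=(\lambda_-,\lambda_+)$, $l\ge0$. Denote by $\lambda_*$
the end through which eigenvalues enter it: $\lambda_*=\lambda_-$ for
$\gs=+1$, and $\lambda_*=\lambda_+$ for $\gs=-1$. Conditions involving
$\lambda_l$ are void if $l=0$.

\begin{defn}
A real point $\lambda\in\overline{\gl_l}$ is \textsl{admissible} if
$\lambda\ne\lambda_l$ and, in the case $\gamma\le2$, also
$\lambda\ne\lambda_*$.
\end{defn}

In the terminology of \cite{SS}, these are the $2$-admissible points
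other than $\lambda_l$.

\begin{thm}[Sobolev and Solomyak]\label{main:thm}
Assume \eqref{q:eq}, where either $\gs=+1$ and $\gamma>0$, or $\gs=-1$
and $0<\gamma<2$. Then for every admissible $\lambda$
\begin{equation}\label{main:eq}
\lim_{g\to\infty}g^{-1/\gamma}\widetilde M(\lambda;\BA_{\gs gq})
=\gs\int_0^\infty\!\!\int_0^\infty
\bigl[\rho(\lambda)-\rho\bigl(\lambda-\gs(s+\sigma)^{-2\gamma}\bigr)\bigr]
\,ds\,d\sigma .
\end{equation}
The integral is finite, and the convergence is uniform on each closed
interval of admissible points.
\end{thm}

We shall use the notation
\[
F(v)=\gs\bigl[\rho(\lambda)-\rho(\lambda-\gs v)\bigr],\qquad v\ge0.
\]
The function $F$ is continuous, non-negative and non-decreasing, and the
right-hand side of \eqref{main:eq} equals
$\int_0^\infty sF(s^{-2\gamma})\,ds$.

\section{Individual estimates}\label{ind:sect}

\subsection{Decoupling and bounded intervals}
Let $\lambda\notin\Sigma$, and let an integer $j$ cut $\Delta$ into
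$\Delta_1$ and $\Delta_2$. The operators $A_\Delta$ and
$A_{\Delta_1}\oplus A_{\Delta_2}$ coincide on
$\{y\in\dom A_\Delta:y(j-)=0\}$, a subspace of codimension one. So the
difference of their resolvents has rank at most one, and by
\eqref{bs:eq}
\begin{equation}\label{cut:eq}
\bigl|M(\lambda;V,\Delta)-M(\lambda;V,\Delta_1)
-M(\lambda;V,\Delta_2)\bigr|\le1.
\end{equation}

\begin{lem}\label{box:lem}
Let $\lambda\notin\Sigma$, $|\Delta|=n<\infty$, and
$0\le v_1\le w\le v_2$ on $\Delta$ with constants $v_1,v_2$. Then
\[
nF(v_1)-1\le M(\lambda;\gs w,\Delta)\le nF(v_2)+1.
\]
\end{lem}

\begin{proof}
By the min-max principle, as $\tau$ grows from $0$ to $1$, the $j$-th
eigenvalue of $A_\Delta+\tau\gs w$ moves continuously and monotonically
from $E_j$ to a point between $E_j+\gs v_1$ and $E_j+\gs v_2$. It meets
$\lambda$ at most once, because $M$ is finite. Hence $M$ is at least the
number of $E_j$ in the open interval with the ends $\lambda$,
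$\lambda-\gs v_1$, and at most their number in the closed interval with
the ends $\lambda$, $\lambda-\gs v_2$. By \eqref{exact:eq} and the
monotonicity of $\rho$, any interval with the ends $a\le a'$ contains
$n(\rho(a')-\rho(a))$ points $E_j$, with an error of at most one.
\end{proof}

\subsection{Weak potentials on the half-line}

\begin{lem}\label{zero:lem}
Let $I\subset\overline{\gl_l}$ be a compact interval,
$\lambda_l\notin I$. There is an $\varepsilon>0$ such that
$M(\lambda;A_{\gs w})=0$ for all $\lambda\in I\cap\gl_l$ in each of the
following cases:
\begin{itemize}
\item[(i)] $\lambda_*\notin I$ and $\sup w\le\varepsilon$;
\item[(ii)] $l\ge1$ and $\int_0^\infty(1+t)w(t)\,dt\le\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\varepsilon$ is small, then for all $\lambda\in I\cap\gl_l$ the
segment joining $\lambda$ and $\lambda-\gs\varepsilon$ misses $\Sigma$.
By the spectral theorem $\gs(\lambda-A_0)^{-1}\le\varepsilon^{-1}$, so
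that $T\le1$.

(ii) For $\lambda=\mu^2\in I$ we have $R|\cos\mu|\ge1$, and $|\sin\mu|$
is separated from zero. Below $C$ denotes constants depending only on
$I$ and $b$. Suppose that $(A_0-\lambda)y=f$, where $f=-\tau\gs wy$ and
$0<\tau<1$. Since $y\in\dom A_0$, it is bounded and tends to zero at
infinity. The Dirichlet problem for $h_j$ has the Green function
$\sin\mu t\,\sin\mu(1-t')/(\mu\sin\mu)$, $t\le t'$, and therefore
\begin{equation}\label{h:eq}
|h_j|+|h_j'|\le C\int_j^{j+1}|f|\,dt,\qquad
|r_j|\le C\int_{j-1}^{j+1}|f|\,dt.
\end{equation}
By \eqref{diff:eq}, $2|u_j|\le|u_{j+1}|+|u_{j-1}|+|r_j|$. For the
differences $d_j=|u_j|-|u_{j-1}|$ this reads $d_j\le d_{j+1}+|r_j|$. As
$d_j\to0$, we get $d_j\le\sum_{i\ge j}|r_i|$, and as $u_0=0$,
\[
|u_j|=d_1+\dots+d_j\le\sum_{i\ge1}i|r_i|.
\]
Now \eqref{edge:eq} and \eqref{h:eq} give
\[
\sup|y|\le C\int_0^\infty(1+t)|f(t)|\,dt\le C\varepsilon\sup|y|.
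\]
Hence $y=0$ if $C\varepsilon<1$.
\end{proof}

\section{Asymptotics of $\widetilde M(\lambda;\BA_{\pm gq})$: proof of
Theorem \ref{main:thm}}\label{proof:sect}

Fix an admissible $\lambda$. Under the assumptions of the theorem, the
equality $\lambda=\lambda_*$ is possible only if $\gs=+1$, $\gamma>2$
and $l\ge1$. In this case choose an integer $p>2\gamma/(\gamma-2)$;
otherwise let $p=3$. In both cases $p\ge3$. Put
\[
\alpha=g^{1/(2\gamma)},\qquad m=\lceil\alpha^{2/(p+2)}\rceil,\qquad
L=m^p.
\]
Then $L\sim\alpha^{2p/(p+2)}$ as $g\to\infty$, so that
\begin{equation}\label{scales:eq}
L/\alpha\to\infty,\qquad mL=o(\alpha^2),\qquad\text{and}\quad
gL^{2-2\gamma}\to0\ \text{ if }\lambda=\lambda_*.
\end{equation}
The constants $C$ below do not depend on $g$ and $k$.

\medskip
\underline{Step 1.} \textsl{The terms with $k\ge L$ vanish.}
Take a small non-degenerate compact interval $I\subset\overline{\gl_l}$
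containing $\lambda$. If $\lambda\ne\lambda_*$, we use Lemma
\ref{zero:lem}(i) and the bound
\[
\sup gq_k\le C(\alpha/L)^{2\gamma}\to0,\qquad k\ge L.
\]
If $\lambda=\lambda_*$, we use Lemma \ref{zero:lem}(ii) and the bound
\[
\int_0^\infty(1+t)gq_k(t)\,dt\le CgL^{2-2\gamma}\to0,\qquad k\ge L.
\]
In both cases, for all large $g$ and all $k\ge L$ the function
$M(\,\cdot\,;A_{\gs gq_k})$ vanishes on $I\cap\gl_l$, and hence on $I$.

\medskip
\underline{Step 2.} \textsl{A two-sided bound.}
Let $q^-$ and $q^+$ be the step functions which on each interval
$\bigl((j-1)^p,j^p\bigr]$, $j\ge1$, equal the infimum and the supremum
of $q$ over that interval. They are bounded and independent of $g$.
Since $j^p/(j-1)^p\to1$, it follows from \eqref{q:eq} that
\begin{equation}\label{env:eq}
t^{2\gamma}q^\pm(t)\to1,\qquad t\to\infty.
\end{equation}

Suppose first that $\lambda\in\gl_l$. For $0\le k<L$ cut $(k,\infty)$ at
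the points $j^p\in(k,L]$. There are at most $m$ cuts and at most $m$
bounded pieces, and the piece $(L,\infty)$ contributes nothing by
Step~1. So \eqref{cut:eq} and Lemma \ref{box:lem} yield
\[
\int_k^LF(gq^-(t))\,dt-2m\le M(\lambda;A_{\gs gq_k})
\le\int_k^LF(gq^+(t))\,dt+2m.
\]
A point $t\in(0,L)$ lies in $\lceil t\rceil$ of the intervals $(k,L)$.
Summing over $k$, we obtain
\begin{equation}\label{two:eq}
\begin{gathered}
J^--2mL\le\widetilde M(\lambda;\BA_{\gs gq})\le J^++2mL,\\
J^\pm=\int_0^L\lceil t\rceil F(gq^\pm(t))\,dt.
\end{gathered}
\end{equation}
If $\lambda$ is an end of the gap, write \eqref{two:eq} at the points of
$I\cap\gl_l$ and let them tend to $\lambda$, with $g$, $m$, $L$ fixed.
Only the first $L$ terms of \eqref{sum:eq} are present, and $\rho$ is
continuous. Thus \eqref{two:eq} holds in this case too.

\medskip
\underline{Step 3.} \textsl{Passage to the limit.}
We first check that for every $C>0$
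\begin{equation}\label{int:eq}
\int_0^\infty sF(Cs^{-2\gamma})\,ds<\infty.
\end{equation}
If $\gs=+1$, then $F$ is bounded. If $\gs=-1$, then
$F(v)=O(1+\sqrt v)$ by \eqref{growth:eq}, and $\gamma<2$. This gives
convergence at $s=0$, and also shows that $F(Cg)=o(\alpha^2)$. As for
$s=\infty$, if $\lambda\ne\lambda_*$, then $F(v)=0$ for small $v$. If
$\lambda=\lambda_*$, then \eqref{rho:eq} gives $\cos\pi F(v)=1+O(v)$,
that is, $F(v)=O(\sqrt v)$ as $v\to0$. This suffices, since now
$\gamma>2$.

The interval $(0,1)$ contributes at most $F(Cg)=o(\alpha^2)$ to $J^\pm$.
On $(1,L)$ substitute $t=\alpha s$:
\[
\alpha^{-2}J^\pm=\int_{1/\alpha}^{L/\alpha}
\frac{\lceil\alpha s\rceil}{\alpha}\,
F\bigl(\alpha^{2\gamma}q^\pm(\alpha s)\bigr)\,ds+o(1).
\]
By \eqref{env:eq}, the integrand tends to $sF(s^{-2\gamma})$ and does
not exceed $2sF(Cs^{-2\gamma})$. In view of \eqref{int:eq} and
$L/\alpha\to\infty$, dominated convergence gives
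\[
\alpha^{-2}J^\pm\to\int_0^\infty sF(s^{-2\gamma})\,ds.
\]
Since $mL=o(\alpha^2)$ and $\alpha^2=g^{1/\gamma}$, the formula
\eqref{main:eq} follows from \eqref{two:eq}.

It remains to prove uniformity. On an interval of admissible points both
$\widetilde M$ and $F(v)$ are monotone in $\lambda$, and the limit in
\eqref{main:eq} is continuous in $\lambda$ by dominated convergence.
Pointwise convergence of monotone functions to a continuous function is
uniform on compact intervals. For $l=0$ this covers unbounded intervals
as well: if $\gs=+1$, both sides of \eqref{main:eq} vanish, and if
$\gs=-1$, then $\widetilde M\ge0$ increases with $\lambda$, while the
limit tends to zero as $\lambda\to-\infty$. \qed

\begin{rem}
The bound \eqref{two:eq} also gives the asymptotics in the critical case
$\gs=-1$, $\gamma=2$. Here an admissible $\lambda$ differs from
$\lambda_*$, so Steps 1 and 2 apply with $p=3$. We have
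$F(gq^\pm(t))=0$ for $t>C\alpha$, and $F(v)=\pi^{-1}\sqrt v+O(1)$ by
\eqref{growth:eq}. Since $\alpha=g^{1/4}$, it follows from
\eqref{env:eq} that
\[
J^\pm=\frac{g^{1/2}}{\pi}\int_0^{C\alpha}\lceil t\rceil
\sqrt{q^\pm(t)}\,dt+O(\alpha^2)\sim\frac{g^{1/2}\ln g}{4\pi}.
\]
Hence $\widetilde M(\lambda;\BA_{-gq})\sim(4\pi)^{-1}g^{1/2}\ln g$. This
is the formula of \cite[Theorem 5.8]{SS}, without the additional
smoothness and positivity assumptions on $q$ made there.
\end{rem}

\end{document}
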